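\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{question}{Question}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\lk}{\operatorname{lk}}

\title{The Milnor fibre and its boundary as invariants of the embedded topological type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the embedded topological type of an arbitrary reduced hypersurface germ in $\C^3$ determines the boundary of its Milnor fibre $F$ up to diffeomorphism, and $F$ itself up to stable diffeomorphism. For germs with normal crossings in codimension one, in particular for images of finitely determined map germs, it determines $F$ up to homeomorphism. This extends a theorem of Pint\'er and Terpai and answers their question about $F$. In every higher dimension, an ambient homeomorphism which acts with the same sign on the meridians of all components yields a diffeomorphism of the open Milnor fibres. Without this sign condition even the Betti numbers modulo $7$ can change, which disproves a conjecture of Gim\'enez Conejero and Pint\'er in its stated generality.
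\end{abstract}

\section{Introduction}

\subsection{The purpose of the paper}

Let $f:(\C^{n+1},0)\to(\C,0)$ be a reduced holomorphic germ with zero set $X$, where $n\geq2$. Its Milnor fibre $F=f^{-1}(\delta)\cap B_\epsilon$, $0<\delta\ll\epsilon\ll1$, is a compact smooth $2n$-manifold with boundary. The objects attached to a second germ $f'$ will carry a prime. A \emph{topological equivalence} is a germ of a homeomorphism $h:(\C^{n+1},X,0)\to(\C^{n+1},X',0)$. It need not respect the spheres around the origin or the level sets of the equations, so it does not restrict to a map $F\to F'$.

L\^e \cite{Le} proved the topological invariance of the homotopy type of $F$; see Subsection~\ref{ss:high} for the role of orientations. For isolated singularities the homeomorphism type of $F$ is an invariant by the work of King, Perron and Saeki \cite{King,Perron,Saeki}. For non-isolated singularities, the closest results concern images of finitely determined germs $(\C^2,0)\to(\C^3,0)$. N\'emethi and Pint\'er \cite{NP} described $\partial F$ for these by surgery. Pint\'er and Terpai \cite{PT} showed that the surgery coefficients, and hence the diffeomorphism type of $\partial F$, are invariant under topological left-right equivalence. They left the invariance of $F$ open. Gim\'enez Conejero and Pint\'er \cite{GCP} then proved the invariance of the signature of $F$ in the same class, and conjectured that \emph{any two topologically equivalent hypersurface germs have homeomorphic Milnor fibres}.

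In this paper we remove every hypothesis on the surface from the theorem on $\partial F$, and we answer the question of \cite{PT}. We also show that the conjecture is false as stated, and prove a corrected form of it for open Milnor fibres in all dimensions $n\geq3$.

\subsection{Summary of the results for surfaces}

\begin{thm}\label{th:surf}
Let $X,X'\subset(\C^3,0)$ be topologically equivalent reduced hypersurface germs, and put $\pi=\pi_1(F)$. There is a diffeomorphism $\varphi:\partial F\to\partial F'$ with the following properties.
\begin{enumerate}[(a)]
\item It extends to a homotopy equivalence $F\to F'$.
\item For some $k$ it extends to a diffeomorphism $F\#k(S^2\times S^2)\to F'\#k(S^2\times S^2)$.
\item If $\Wh(\pi\times\Z^k)=0$ for all $k\geq0$, then $F$ and $F'$ are topologically $s$-cobordant relative to $\varphi$. If in addition $\pi$ is good in the sense of Freedman and Quinn, then $\varphi$ extends to a homeomorphism $F\to F'$.
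\end{enumerate}
If the equivalence preserves the complex orientation of the regular part of $X$, then $\varphi$ can be chosen to preserve orientation.
\end{thm}

We say that $X$ has \emph{normal crossings in codimension one} if, outside a subset of codimension two in $X$, it is locally smooth or a transverse union of two smooth branches. The image of a finitely determined germ or multigerm has this property, by the Mather--Gaffney criterion \cite{MN}.

\begin{cor}\label{co:surf}
If $X\subset(\C^3,0)$ has normal crossings in codimension one, or if $F$ is simply connected, then the embedded topological type of $X$ determines $F$ up to homeomorphism. In particular, topologically left-right equivalent finitely determined germs $(\C^2,0)\to(\C^3,0)$ have homeomorphic Milnor fibres.
\end{cor}

We do not compute any gluing coefficients. Instead we construct a map $F\to F'$ which becomes homotopic to a homeomorphism after multiplication by a torus, and which respects the usual decomposition of $\partial F$ into two parts. The boundary $\partial F$ need not be aspherical, but its two parts are, and their rigidity allows us to remove the torus.

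\subsection{Summary of the results in higher dimensions}\label{ss:high}

Let $\omega\in H^1(B_\epsilon\setminus X,\Z)$ be the class of $f/|f|$. Borrowing a term from \cite{Sampaio}, we call $h$ \emph{coherent} if $h^*\omega'=\pm\omega$. This is automatic if $X$ is irreducible or if $f'\circ h=f$.

\begin{thm}\label{th:high}
Let $n\geq3$, and suppose that there is a coherent topological equivalence between $X$ and $X'$. Then the interiors of $F$ and $F'$ are diffeomorphic, and $F$ is obtained from $F'$ by attaching a smooth $h$-cobordism along the boundary. If $\Wh(\pi_1(F))=0$, then $F$ and $F'$ are diffeomorphic.
\end{thm}

\begin{cor}\label{co:high}
Let $n\geq3$, and let $X$ be irreducible with normal crossings in codimension one. Then the embedded topological type of $X$ determines $F$ and $\partial F$ up to diffeomorphism. This applies to every normal hypersurface and to the image of every finitely determined germ $(\C^n,0)\to(\C^{n+1},0)$.
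\end{cor}

In $\C^3$ every equivalence can be replaced by a coherent one (Proposition~\ref{pr:coh}). In general this is impossible.

\begin{thm}\label{th:counter}
For some $n$ there are reduced weighted homogeneous polynomials $f,f'$ on $\C^{n+1}$ such that an $\R$-linear automorphism carries $X$ onto $X'$, but $F$ and $F'$ have different Betti numbers over $\F_7$.
\end{thm}

Thus the conjecture of \cite{GCP} fails, and coherence must also be assumed when L\^e's theorem is quoted for reducible germs. We do not settle the coherent form of the conjecture for compact fibres with arbitrary fundamental group, nor the unstabilized smooth question for surfaces; see Section~\ref{s:que}.

\subsection{Structure of the article}

Section~\ref{s:prelim} fixes the notation and states the theorems that we quote. In Section~\ref{s:tori} we construct the map $F\to F'$. Section~\ref{s:signs} deals with non-coherent equivalences of surfaces. Theorem~\ref{th:surf} is proved in Section~\ref{s:surf}, and Theorems~\ref{th:high} and~\ref{th:counter} in Section~\ref{s:high}. Section~\ref{s:que} lists the remaining questions.

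\section{Preliminaries}\label{s:prelim}

\subsection{The Milnor fibration}\label{ss:milnor}

Let $\Sigma$ be the singular locus of $X$. Write $I=[0,1]$, $B=B_\epsilon$ and
\[
S=\partial B,\qquad K=S\cap X,\qquad \Upsilon=S\cap\Sigma,\qquad E=S\cap\{|f|\geq\delta\}.
\]
We use the following standard facts, see \cite{Milnor} and \cite[Chapter 2]{NSz}.

The triple $(B,B\cap X,B\cap\Sigma)$ is homeomorphic to the cone over $(S,K,\Upsilon)$. The map $f|_S$ is a submersion where $0<|f|\leq2\delta$. The map $f/|f|:E\to S^1$ is a smooth fibre bundle. Its fibre is diffeomorphic to $F$, relative to their common boundary, and we identify the two. The manifold $F$ is connected and parallelizable, and it has a handle decomposition with handles of index at most $n$. Turning this decomposition upside down shows that, for $n\geq3$, the boundary is connected and $\pi_1(\partial F)\to\pi_1(F)$ is an isomorphism.

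The group $H_1(E,\Z)$ is freely generated by the meridians of the $r$ irreducible components of $X$, and $\omega$ takes the value $1$ on each of them. If $X$ has normal crossings in codimension one, then $\pi_1(E)$ is abelian by the theorem of L\^e and Saito \cite{LS}. In that case
\begin{equation}\label{eq:LS}
\pi_1(F)\cong\Z^{r-1}.
\end{equation}
Free abelian groups have trivial Whitehead group \cite{BHS} and are good \cite{FQ}. Hence Corollaries~\ref{co:surf} and~\ref{co:high} follow from Theorems~\ref{th:surf} and~\ref{th:high}.

\subsection{The two parts of the boundary}\label{ss:parts}

Let $n=2$. Near a point of $\Sigma\setminus\{0\}$ the pair $(\C^3,X)$ is homeomorphic to $(\C^2,C)\times\C$, where $C$ is a singular plane curve, the transverse type. The local fundamental group of the complement at such a point is not cyclic. Hence every topological equivalence carries $\Sigma\setminus\{0\}$ onto $\Sigma'\setminus\{0\}$, and induces a bijection of the irreducible components.

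Suppose that $\dim\Sigma=1$. Let $\sigma$ be the squared distance from $\Upsilon$ in $S$, and choose $0<\delta\ll\rho\ll\epsilon$. On $\{0<\sigma\leq2\rho\}$ both $\sigma$ and $\sigma|_K$ are submersions, and $(f,\sigma)$ is a submersion along $\{\sigma=\rho,\ |f|\leq2\delta\}$. Put
\[
\partial_1E=\partial E\cap\{\sigma\geq\rho\},\qquad \partial_2E=\partial E\cap\{\sigma\leq\rho\},\qquad \partial_iF=F\cap\partial_iE.
\]
Then $E\to S^1$ is a bundle of triads with fibre $(F;\partial_1F,\partial_2F)$.

The two parts of $\partial F$ meet along tori, and they have the following description \cite[Section 2.3]{NSz}. The part $\partial_1F$ is the exterior of the link of the preimage of $\Sigma$ in the link of the normalization of $X$. The part $\partial_2F$ fibres over $\Upsilon$, and the fibres are the Milnor fibres of the transverse types. Every irreducible component of $X$ contains a branch of $\Sigma$, so every component of either part has non-empty boundary.

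If $\Upsilon=\emptyset$, we put $\partial_1F=\partial F\cong K$ and $\partial_2F=\emptyset$, and similarly for $E$.

\begin{lem}\label{le:irr}
If $\dim\Sigma=1$, then all components of $\partial_1F$ and $\partial_2F$ are irreducible and aspherical.
\end{lem}

\begin{proof}
It suffices to show that they fibre over the circle, since the fibres are then surfaces with boundary. For $\partial_2F$ this was recalled above. For $\partial_1F$ we use the usual fibration argument for plumbed links, cf.\ \cite{EN}.

Let $M$ be the exterior of the link of a non-empty curve $D$ on a normal surface germ. Take a good resolution of the pair, with exceptional curves $C_v$ (at least one) and strict transform $\widetilde D$. The inverse of the intersection matrix has negative entries. So there are positive integers $m_v,m$ such that $\sum m_vC_v+m\widetilde D$ has intersection number zero with every $C_v$. Hence some class in $H^1(M,\Z)$ takes the value $m_v$ on the meridian of $C_v$.

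The manifold $M$ is glued along tori from circle bundles whose fibres are these meridians. Represent the class by a closed $1$-form with constant coefficients near the tori, and average it over the circle action on each piece. The result is closed and positive on the fibres, so it vanishes nowhere on $M$ or on $\partial M$. By Tischler's theorem, $M$ fibres over $S^1$.
\end{proof}

\subsection{Results from manifold topology}\label{ss:tools}

All manifolds in this list are compact, and $T$ denotes a torus.

\begin{enumerate}[(T1)]
\item \emph{Rigidity in dimension three.} A homotopy equivalence between orientable irreducible $3$-manifolds with non-empty boundary, which is a diffeomorphism on the boundary, is homotopic to a diffeomorphism relative to the boundary \cite{Waldhausen}, \cite[Theorem 13.6]{Hempel}. A homotopy equivalence between closed orientable aspherical graph manifolds is homotopic to a diffeomorphism \cite{Waldhausen,Scott}.

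\item \emph{Borel rigidity.} Let $P$ be an orientable aspherical manifold of dimension $2$ or $3$, and let $\dim T\geq3$. A homotopy equivalence from a manifold to $P\times I\times T$, which is a homeomorphism on the boundary, is homotopic to a homeomorphism relative to the boundary. This is the consequence, via the surgery exact sequence, of the Farrell--Jones conjectures for $\pi_1(P)\times\Z^k$ \cite{BL,BFL}.

\item \emph{Splitting.} Let $N$ be a connected topological manifold with $\dim N\geq5$ and $\Wh(\pi_1(N)\times\Z)=0$. Let $H:V\to N\times S^1$ be a homotopy equivalence of manifolds with boundary. Call $H$ \emph{split} if it is transverse to $N\times\{1\}$ and restricts to a homotopy equivalence over it. If $H|_{\partial V}$ is split along $\partial N$, then $H$ is homotopic to a split map relative to the boundary \cite{FH,KS}.

\item \emph{Stable diffeomorphism.} Let $F_0,F_1$ be connected smooth $4$-manifolds with the same Euler characteristic, and let $\varphi:\partial F_0\to\partial F_1$ be a diffeomorphism. Suppose that $F_0\cup_\varphi-F_1$ has a spin structure and a map to $B\pi$ which induces isomorphisms $\pi_1(F_i)\to\pi$, and that it represents zero in $\Omega_4^{\rm Spin}(B\pi)$. Then $\varphi$ extends to a diffeomorphism after connected sum with copies of $S^2\times S^2$ \cite[Theorem 2]{Kreck}.

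\item \emph{Five-dimensional $s$-cobordisms.} For a topological $5$-dimensional $s$-cobordism with good fundamental group, a product structure on the side boundary extends to the whole cobordism \cite[Theorem 7.1A]{FQ}.

\item \emph{The $\pi$--$\pi$ theorem.} Consider a degree one normal map of smooth triads $(W;V,V_+)\to(Q;P,P_+)$ of dimension at least $6$, which is a homotopy equivalence of pairs over $(P_+,\partial P_+)$. If $P$ and $Q$ are connected and $\pi_1(P)\to\pi_1(Q)$ is an isomorphism, then surgery relative to $V_+$ turns it into a homotopy equivalence of triads \cite[Theorem 3.3 and Section 17D]{Wall}.

\item \emph{High-dimensional $h$-cobordisms.} Smooth $h$-cobordisms of dimension at least $6$ on a given manifold are classified by their Whitehead torsion, and every torsion occurs. They are invertible, and they become half-open products when one end is removed \cite{MilnorW,Stallings}.
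\end{enumerate}

\section{From the germ to the Milnor fibre}\label{s:tori}

\subsection{Preliminary summary of the section}

Starting from $h$, we pass to the link, then to its exterior, and finally to the fibre. At each step we keep a homeomorphism, at the cost of one more circle factor. The basic device is the wrapping construction, which goes back to M.~Brown and Siebenmann, cf.\ \cite{Siebenmann}. We prove it here because we must keep track of subspaces and of homotopy classes.

\subsection{Toral equivalences}

A \emph{marked space} is a locally compact metrizable space $A$ with a finite list of closed subsets $A_i$, its marks. Its products with intervals and tori are marked by the product subsets. A map $\psi:A\to A'$ is \emph{strict} if it is proper and $\psi^{-1}(A_i')=A_i$ for all $i$. A \emph{strict homotopy} is a strict map $A\times I\to A'$.

We call a strict map $\psi$ a \emph{toral equivalence} if, for some torus $T$, the map $\psi\times\id_T$ is strictly homotopic to a strict homeomorphism. A toral equivalence is a strict homotopy equivalence, being a retract of one. It restricts to a toral equivalence between the complements of corresponding marks.

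Let $A,A'$ be compact. An \emph{end map} is a strict map $e:A\times[c,\infty)\to A'\times\R$ whose second coordinate tends to $+\infty$. It is an \emph{end homeomorphism} if it is a homeomorphism onto a neighbourhood of the end $+\infty$. Let $e_\infty:A\to A'$ be the first coordinate of $e(\cdot,t)$. Its strict homotopy class is independent of $t$, and it is unchanged by homotopies of end maps.

\begin{lem}\label{le:wrap}
If $e\times\id_T$ is homotopic, as an end map, to an end homeomorphism, then $e_\infty$ is a toral equivalence.
\end{lem}

\begin{proof}
Replacing $A,A'$ by $A\times T,A'\times T$, we may assume that $e$ is an end homeomorphism. We use it to identify its domain with its image, and denote the two real coordinates by $t$ and $t'$. Let $O=\{t>c\}$. After increasing reparametrizations of $t$ and $t'$, we have $O=A\times\R$ and $A'\times[0,\infty)=\{t'\geq0\}\subset O$, and each set in the chain
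\[
\{t\geq0\}\supset\{t'\geq0\}\supset\{t'\geq1\}\supset\{t\geq1\}\supset\{t\geq2\}\supset\{t'\geq2\}
\]
lies in the interior of the preceding one.

Let $\alpha$ be the homeomorphism of $O$ which slides along the $t$-lines by
\[
t\mapsto t+1\ \ (t\leq0),\qquad t\mapsto1+t/2\ \ (0\leq t\leq2),\qquad t\mapsto t\ \ (t\geq2).
\]
Let $\beta$ be the identity outside $\{t'\geq0\}$, and let it slide along the $t'$-lines by
\[
t'\mapsto2t'\ \ (0\leq t'\leq1),\qquad t'\mapsto t'+1\ \ (t'\geq1).
\]
Interpolating linearly with the identity gives isotopies $\alpha_s,\beta_s$, $s\in I$. Put $\tau_s=\beta_s\alpha_s$ and $\tau=\tau_1$. All these maps preserve the marks. On $\{t\leq-1\}$ the map $\tau_s$ adds $s$ to $t$, and on $\{t'\geq2\}$ it adds $s$ to $t'$. Moreover,
\[
\tau\{t\geq-1\}=\{t\geq0\},\qquad \tau\{t\geq0\}=\beta\{t\geq1\}\subset\beta\{t'\geq1\}=\{t'\geq2\}.
\]
It follows that the sets $\tau^k\{t\geq-1\}$, $k\in\Z$, are nested, exhaust $O$ and have empty intersection. The same holds for the sets $\tau^k\{t'\geq2\}$. So $\tau$ generates a free and proper action, and both $\{-1\leq t\leq0\}$ and $\{2\leq t'\leq3\}$ are fundamental domains.

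Write $S^1=I/\partial I$, and define $m:O\times S^1\to O/\tau$ by $m(x,s)=[\tau_s(x)]$. Let $j:A\to O$ and $j':A'\to O$ be the inclusions of the levels $t=-1$ and $t'=2$. Then $m\circ(j\times\id)$ and $m\circ(j'\times\id)$ are strict homeomorphisms onto $O/\tau$. Sliding along the $t$-lines to a high level, and then along the $t'$-lines, gives a strict homotopy from $j$ to $j'\circ e_\infty$. Therefore $e_\infty\times\id_{S^1}$ is strictly homotopic to the homeomorphism $(m\circ(j'\times\id))^{-1}\circ m\circ(j\times\id)$.
\end{proof}

\begin{lem}\label{le:close}
Let $Z$ be a compact marked space, and let $A\subset Z$ be a closed subset with a collar in which the marks are products. Let $Z',A'$ be of the same kind. A toral equivalence $\psi:Z\setminus A\to Z'\setminus A'$ gives rise to a toral equivalence $Z\to Z'$, with $A$ and $A'$ added to the marks. As an ordinary map, its restriction to $Z\setminus A$ is homotopic to $\psi$.
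\end{lem}

\begin{proof}
Put $O=Z\setminus A$. Choose a proper function $u:O\to[0,\infty)$ such that $\{u\geq1\}$ is a collar $A\times[1,\infty)$ with coordinate $u$. Consider
\[
\Gamma=\{(x,t)\in O\times\R\ |\ t\geq u(x)\},
\]
with the graph of $u$ as an additional mark. The function $t$ is proper on $\Gamma$. Rescaling the collar identifies $\Gamma\cap\{t\geq2\}$ with $Z\times[2,\infty)$, and the graph with $A\times[2,\infty)$. Define $\Gamma'$ in the same way, and put
\[
\psi^\sharp:\Gamma\to\Gamma',\qquad \psi^\sharp(x,t)=\bigl(\psi(x),\ t-u(x)+u'(\psi(x))\bigr).
\]
In the coordinates $(x,t-u(x))\in O\times[0,\infty)$ this is just $\psi\times\id$. So the operation $\sharp$ preserves strict maps, strict homotopies and homeomorphisms, and it commutes with multiplication by $\id_T$. Hence, for large $t$, the map $\psi^\sharp$ is an end map satisfying the hypothesis of Lemma~\ref{le:wrap}. The toral equivalence $(\psi^\sharp)_\infty$ is obtained from $\psi$ by rescaling the collars in the source and the target, which proves the last assertion.
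\end{proof}

\subsection{Application to surfaces}

\begin{prop}\label{pr:toral}
Let $n=2$ and let $h$ be coherent. There is a toral equivalence
\[
\phi:(F;\partial_1F,\partial_2F)\to(F';\partial_1F',\partial_2F').
\]
It has degree $1$ if $h$ preserves the orientation of the regular part of $X$.
\end{prop}

\begin{proof}
\emph{Step 1: the link.} By the conic structure, $B\setminus\{0\}\cong S\times[0,\infty)$, compatibly with $X$ and $\Sigma$. Thus $h$ is an end homeomorphism. Lemma~\ref{le:wrap} gives a toral equivalence
\begin{equation}\label{eq:g}
g=h_\infty:(S;K,\Upsilon)\to(S';K',\Upsilon'),\qquad g^*\omega'=\pm\omega.
\end{equation}

\emph{Step 2: removing $\Upsilon$.} Put $Z=\{\sigma\geq\rho\}\subset S$ and $A=\{\sigma=\rho\}$. If $\Upsilon=\emptyset$, put $Z=S$ and $A=\emptyset$. Since $\sigma$ and $\sigma|_K$ are submersions near $\Upsilon$, rescaling a collar identifies $S\setminus\Upsilon$ with $Z\setminus A$, compatibly with $K$. Restrict $g$ to $S\setminus\Upsilon$ and apply Lemma~\ref{le:close}. We obtain a toral equivalence between $(Z;Z\cap K,A)$ and its primed counterpart.

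\emph{Step 3: removing $K$.} Put $E^\flat=Z\cap E$. The function $|f|$ is a submersion on $Z$ and on $A$ where $0<|f|\leq2\delta$. So $Z\setminus K$ is identified with $E^\flat\setminus\partial_1E$, compatibly with $A$. Lemma~\ref{le:close} gives a toral equivalence between $(E^\flat;\partial_1E,A\cap E)$ and its primed counterpart.

\emph{Step 4: from $E^\flat$ to $E$.} For small $\rho$, no relation $a\,d\sigma+b\,d|f|^2=0$ with $a,b\geq0$ and $(a,b)\neq(0,0)$ holds at a point of $\{\sigma\leq\rho\}\setminus K$. Otherwise the curve selection lemma would give an analytic arc of such points starting on $\Upsilon$. Along this arc both $\sigma$ and $|f|^2$ have positive derivative near the starting point, which is a contradiction.

Hence there is a vector field on $E\cap\{\sigma\leq\rho\}$ along which both functions increase. Its trajectories run from $\partial_2E$ to $A\cap E$. They show that this region is a collar on $A\cap E$, pinched along the boundary. Absorbing the collar gives a homeomorphism
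\[
(E^\flat;\partial_1E,A\cap E)\cong(E;\partial_1E,\partial_2E)
\]
which is homotopic to the inclusion. We now have a toral equivalence of triads $\psi:E\to E'$. All our identifications are homotopic to inclusions, so $\psi^*\omega'=\pm\omega$.

\emph{Step 5: the fibre.} The infinite cyclic covers defined by $\omega$ and $\omega'$ are $F\times\R$ and $F'\times\R$, as marked spaces. The map $\psi$ lifts to them, and so does the homotopy from $\psi\times\id_T$ to a homeomorphism. If $\psi^*\omega'=-\omega$, we reflect the second copy of $\R$. The lifts are then end maps, since they commute with the deck translations. Lemma~\ref{le:wrap} gives $\phi$.

Finally, let $o=\pm1$ be the degree of $h$, and write $h^*\omega'=\varepsilon\omega$. Steps 1--4 preserve the degree, and Step 5 multiplies it by $\varepsilon$. So $\deg\phi=o\varepsilon$, which is the sign by which $h$ acts on the orientation of $X$.
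\end{proof}

\section{The orientations of the components}\label{s:signs}

\subsection{Preliminary summary of the section}

An equivalence of surfaces need not be coherent. For example, $(x,y,z)\mapsto(x,y,\bar z)$ preserves $\{z\,c(x,y)=0\}$ for every plane curve equation $c$. We show that this is topologically the only example, so that the signs can always be corrected. The reason is the positivity of linking numbers of complex curves; compare Neumann's results on reversing the orientation of a singularity link \cite{Neumann}.

\subsection{Curves on normal surfaces}

Let $D$ be a non-empty reduced curve on a normal surface germ $Y$. Let $\gamma=\bigsqcup\gamma_a\subset L$ be the links, and let $M$ be the exterior of $\gamma$. Links of curves on $Y$ are rationally null-homologous in $L$. The linking number of two distinct branches is their rational intersection number in the sense of Mumford \cite{Mumford}, and it is positive.

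Take the minimal resolution in which the total transform of $D$ has normal crossings; we allow self-intersections. A \emph{node} of its graph is a vertex of positive genus or of valency at least three, counting the branches of $D$.

\begin{lem}\label{le:chiral}
Let $g:(L,\gamma)\to(L',\gamma')$ be a strict homotopy equivalence between two such pairs, of degree $\eta$. Suppose that it maps $\gamma_a$ to $\gamma_a'$ with degree $s_a$.
\begin{enumerate}[(a)]
\item For $a\neq b$ we have $s_as_b=\eta$.
\item If $\eta=-1$, then the graph has no node. In this case, if $Y$ is smooth, then $D$ is smooth or an ordinary double point; and if some branch of $D$ is a principal divisor, then $Y$ is smooth.
\end{enumerate}
\end{lem}

\begin{proof}
By duality, $g$ sends the meridian of $\gamma_a$ to $\eta s_a$ times the meridian of $\gamma_a'$. Hence
\begin{equation}\label{eq:lk}
\lk(\gamma_a',g_*c)=\eta s_a\lk(\gamma_a,c)
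\end{equation}
for every rationally null-homologous cycle $c$ of $L$ disjoint from $\gamma_a$. Taking $c=\gamma_b$ and using positivity proves (a).

Suppose that the graph has a node. The nodes decompose $M$ into Seifert pieces over orientable bases. By minimality these pieces have incompressible boundary and non-abelian fundamental group. In particular $\pi_1(M')\cong\pi_1(M)$ is non-abelian, so the other graph has a node as well.

Fix $a$, and follow the chain starting at the $a$-th branch up to the first node. The boundary torus $T_a$ of $M$ around $\gamma_a$ lies on the corresponding Seifert piece. Let $c\subset T_a$ be a fibre of this piece. It is isotopic in $M$ to the link of a curve whose strict transform is transverse to the exceptional curve of the node. Thus $\lk(\gamma_a,c)>0$. In the solid torus around $\gamma_a$, the curve $c$ is homologous to $q\gamma_a$, where $q>0$ is the determinant of the negative of the intersection matrix of the chain.

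The multiples of $c$ are exactly the elements of $\pi_1(T_a)$ with non-abelian centralizer in $\pi_1(M)$. Indeed, $c$ is central in its Seifert piece, while every other element has centralizer $\pi_1(T_a)$. The same description holds for $c'\subset T_a'$. Since $g$ restricts to a proper homotopy equivalence of the link complements, it preserves the peripheral subgroups, and so $g_*c=\pm c'$. Comparing the classes in the solid tori shows that the sign is $s_a$. Now \eqref{eq:lk} and positivity give $\eta=1$.

So for $\eta=-1$ there is no node. If $Y$ is smooth, no blow-up can have been made, since the last exceptional curve would be a node. In general the graph is a chain of rational curves with the branches of $D$ at its ends. Then $L$ is a lens space, and each $\gamma_a$ generates $\pi_1(L)$. The link of a principal divisor is null-homologous. So if a branch is principal, then $L$ is simply connected, and $Y$ is smooth \cite{Mumford}.
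\end{proof}

\subsection{Correcting the signs}

\begin{prop}\label{pr:coh}
If two reduced hypersurface germs in $\C^3$ are topologically equivalent, then there is a coherent equivalence between them.
\end{prop}

\begin{proof}
Let $h$ be a non-coherent equivalence of degree $o$. It acts on the meridian of the component $X_i$ by a sign $\varepsilon_i$, and on the orientation of $X_i$ by $o\varepsilon_i$. Let $X_\pm=\{f_\pm=0\}$ be the union of the components with $o\varepsilon_i=\pm1$. Both unions are non-empty.

Consider a branch of $X_+\cap X_-$, with transverse type $C$. Suppose that $h$ acts on the orientation of this branch by the sign $s$. Near a point of the branch, apply $h$ to a small transverse $3$-sphere and project to a transverse sphere in the target. This gives a strict homotopy equivalence between the links of $C$ and $C'$, of degree $\eta=os$. By Lemma~\ref{le:chiral}(a), the product of its signs on the meridians of any two branches of $C$ is $\eta$. Two of these signs are opposite, so $\eta=-1$. By part (b), $C$ is an ordinary double point. Thus $X_+$ and $X_-$ are smooth and transverse along $X_+\cap X_-\setminus\{0\}$, and $h$ acts on all branches of this curve by the same sign $-o$.

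Let $Y_i$ be the normalization of a component of $X_-$, and let $D_i\subset Y_i$ be the preimage of $\Sigma$. The homeomorphism $h$ lifts to the normalizations, where it reverses the orientation of $Y_i$. So Lemma~\ref{le:chiral} applies to $(Y_i,D_i)$ with $\eta=-1$. The divisor of $f_+$ on $Y_i$ is reduced, by transversality. All its branches have the same sign, so by (a) there is only one. By (b), $Y_i$ is smooth and $D_i$ has normal crossings. Hence $f_+$ is a submersion on $Y_i$, and $D_i$ has at most one further branch $B_i$, which is smooth and transverse to $\{f_+=0\}$.

In particular $df_+(0)\neq0$, and we may take $z=f_+$ as a coordinate on $\C^3$. We regard $X_-$ as a family of reduced plane curves $C_z$, and claim that it is topologically trivial. If $X_-$ has no singular curve, then it is normal, hence smooth with $z$ a submersion, and the claim is clear.

Otherwise, let $r$ be the number of components of $X_-$. Any two of them meet along a curve which is not contained in $\{z=0\}$. So in all cases every $B_i$ exists, and all the $B_i$ have the same image, which is a smooth section of $z$. Each $C_z$ is singular only on this section, and it has $r$ branches there. The map $\bigsqcup Y_i\to X_-$ is a simultaneous normalization, so the delta invariant of $C_z$ is constant \cite{Teissier}. By Milnor's formula, so is the Milnor number. A family of plane curves with constant Milnor number is topologically trivial over its base \cite{LR,Timourian}, which proves the claim.

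We have found a homeomorphism germ, preserving $z$, which carries $X$ to $(C_0\times\C)\cup\{z=0\}$. In these topological coordinates put $\kappa(x,y,z)=(x,y,\bar z)$. This self-equivalence of $X$ reverses the meridian of $X_+$ and preserves the other meridians. Hence $h\circ\kappa$ is coherent.
\end{proof}

\section{Topological invariance for surfaces}\label{s:surf}

\subsection{Preliminary summary of the section}

We prove Theorem~\ref{th:surf}. By Proposition~\ref{pr:coh} we may assume that $h$ is coherent; if $h$ preserves the orientation of $X$, it is coherent already. Let $\phi$ be the map of Proposition~\ref{pr:toral}. We first deform $\phi$ to a diffeomorphism on the boundary. Then we adjust the homotopy over the torus in the same way, and cut the torus off.

\subsection{The boundary}

Suppose first that $\Upsilon=\emptyset$ and $\pi_1(K)$ is finite. Then $X$ and $X'$ are smooth or rational double points. Their local fundamental groups are isomorphic, so they are analytically isomorphic \cite{Durfee}, and the theorem is trivial. We exclude this case from now on.

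If $\Upsilon=\emptyset$, then $\partial F$ is an irreducible graph manifold \cite[Theorem 1]{Neumann} with infinite fundamental group, so it is aspherical. The same holds for $\partial F'$. By (T1), $\phi|_{\partial F}$ is homotopic to a diffeomorphism.

If $\Upsilon\neq\emptyset$, then $\phi$ restricts to homotopy equivalences on $\partial_1F$, on $\partial_2F$ and on their intersection. The intersection is a union of tori, so we can deform $\phi$ to a diffeomorphism there. By Lemma~\ref{le:irr} and (T1), we can then deform it to a diffeomorphism on each $\partial_iF$, keeping it fixed on the tori. Using collars, we make it smooth across the tori.

In both cases these deformations extend to homotopies of maps of triads. So we may assume that $\varphi=\phi|_{\partial F}$ is a diffeomorphism. This proves part (a) and the statement about orientations. The map $\phi\times\id_T$ is still homotopic to a homeomorphism through maps of triads.

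\subsection{The interior}

\begin{lem}\label{le:H}
For some torus $T$ there is a homotopy equivalence
\[
H:F\times I\times T\to F'\times I\times T
\]
which equals $\phi\times\id_T$ on $F\times\{0\}\times T$, and which maps $(F\times\{1\}\cup\partial F\times I)\times T$ homeomorphically onto the corresponding subset of the target.
\end{lem}

\begin{proof}
We may assume that $\dim T\geq3$. Start with the track of a homotopy of triads from $\phi\times\id_T$ to a homeomorphism. Let $P$ be a component of $\partial_1F\cap\partial_2F$. On $P\times I\times T$ the track is a homotopy equivalence which is a homeomorphism on the boundary. By (T2) we deform it to a homeomorphism there, and we extend the deformation, keeping both ends of $I$ fixed.

Now let $P$ be a component of $\partial_1F$ or of $\partial_2F$. It is aspherical, and the map is already a homeomorphism on the boundary of $P\times I\times T$. Apply (T2) again, and extend in the same way.
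\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:surf}(b)]
On the boundary, $H$ is transverse to $F'\times I\times\{\mathrm{pt}\}$. By topological transversality \cite{KS} we can make it transverse everywhere, keeping the boundary fixed. The preimage is a compact topological $5$-manifold $W$ with
\[
\partial W=F\cup_\varphi-F'.
\]
It has trivial normal bundle in the parallelizable manifold $F\times I\times T$, so it has a topological spin structure. The composite $W\to F'\to B\pi$ induces isomorphisms on the fundamental groups of $F$ and $F'$. So $\partial W$ represents zero in $\Omega_4^{\rm TopSpin}(B\pi)$.

The map $\Omega_q^{\rm Spin}\to\Omega_q^{\rm TopSpin}$ is bijective for $q\leq3$ and injective for $q=4$. By the Atiyah--Hirzebruch spectral sequence, the reduced bordism groups of $B\pi$ agree in degree $4$. Hence $\Omega_4^{\rm Spin}(B\pi)\to\Omega_4^{\rm TopSpin}(B\pi)$ is injective. Since $\chi(F)=\chi(F')$ by (a), the claim follows from (T4).
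\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:surf}(c)]
Write $T=T_1\times S^1$. On the boundary, $H$ consists of $\phi\times\id_T$ and a homeomorphism, so it is split there along $F'\times I\times T_1$. By (T3) we obtain a homotopy equivalence onto $F'\times I\times T_1$ whose boundary consists of $\phi\times\id_{T_1}$ and a homeomorphism.

Repeat this for each circle factor. The submanifold along which we split always has dimension at least $5$, and the Whitehead groups vanish by hypothesis. We end with a homotopy equivalence $W\to F'\times I$ from a compact $5$-manifold. It equals $\phi$ over $F'\times\{0\}$ and is a homeomorphism over the rest of the boundary.

Thus $W$ is an $h$-cobordism between $F$ and $F'$, whose side boundary is a product inducing $\varphi$. It is an $s$-cobordism because $\Wh(\pi)=0$. If $\pi$ is good, then (T5) gives a homeomorphism $F\to F'$ extending $\varphi$.
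\end{proof}

\section{Higher dimensions}\label{s:high}

\subsection{Preliminary summary of the section}

For $n\geq3$ the fibre and its boundary have the same fundamental group, so no rigidity of the boundary is needed. The ambient sphere supplies a framed bordism between $F$ and $F'$, and the $\pi$--$\pi$ theorem turns it into an $h$-cobordism. After proving Theorem~\ref{th:high} in this way, we construct the example of Theorem~\ref{th:counter}.

\subsection{Coherent equivalences}

\begin{proof}[Proof of Theorem~\ref{th:high}]
As in \eqref{eq:g}, using only the mark $K$, we get a strict homotopy equivalence $g:(S,K)\to(S',K')$ with $g^*\omega'=\pm\omega$. Put $N=S\cap\{|f|\leq\delta\}$. Choose $\delta'$ first, and then $\delta$ so small that $g(N)\subset N'$. By compactness, $|f'\circ g|\geq\delta''$ on $E$ for some $0<\delta''<\delta'$.

Compose $g$ with a self-map of $S'$, homotopic to the identity, which fixes $E'$, preserves $N'$, and collapses the collar $\{\delta''\leq|f'|\leq\delta'\}$ onto $\partial E'$. The new map sends $E$ to $E'$ and $N$ to $N'$. Its restriction $(E,\partial E)\to(E',\partial E')$ is the map of pairs induced by the proper homotopy equivalence $S\setminus K\to S'\setminus K'$, so it is a homotopy equivalence of pairs.

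Since $g^*\omega'=\pm\omega$, we can lift a homotopy to make this restriction cover the identity or the complex conjugation of $S^1$. We then smooth the map and make it a product in bicollars of $\partial E$ and $\partial E'$. The result $g_0:S\to S'$ is transverse to $F'$ and to $\partial F'$, and $g_0^{-1}(F')=F$. Passing to the infinite cyclic covers shows that $g_0:(F,\partial F)\to(F',\partial F')$ is a homotopy equivalence of pairs.

The map $g_0$ has degree $\pm1$, so there is a homotopy $G:S\times I\to S'$ from $g_0$ to a diffeomorphism. Make $G$ transverse to $F'$ and $\partial F'$, keeping its ends fixed, and put
\[
W=G^{-1}(F'),\qquad V=G^{-1}(\partial F').
\]
Then $\partial W=F\cup V\cup F'$. As a two-sided hypersurface in $S\times I$, the manifold $W$ is stably parallelizable. Hence
\[
(G,\mathrm{pr}_I):(W,V)\to(F'\times I,\partial F'\times I)
\]
is a degree one normal map. It is a homotopy equivalence of pairs over both ends of $I$. Since $\pi_1(\partial F')\cong\pi_1(F')$ and $\dim W\geq7$, we can apply (T6). We may therefore assume that $F\subset W$ and $F'\subset W$ are homotopy equivalences, and that $V$ is an $h$-cobordism.

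By (T7), an $h$-cobordism with any prescribed torsion embeds in a collar of $\partial F$. Since $\pi_1(\partial F)\cong\pi_1(F)$, we can write $F=F_1\cup V_1$, where $V_1$ is an $h$-cobordism from $\partial F_1$ to $\partial F$ and the torsions satisfy $\tau(F,F_1)=-\tau(W,F)$. Then $\tau(W,F_1)=0$. Thus $W$ is an $s$-cobordism, relative to the boundary, from $F_1$ to $V_1\cup V\cup F'$, and these two manifolds are diffeomorphic.

Reattaching $V_1$, we see that $F$ is diffeomorphic to $F'$ with an $h$-cobordism attached to its boundary. By (T7), attaching it does not change the diffeomorphism type of the interior. If $\Wh(\pi_1(F))=0$, the attached cobordism is a product.
\end{proof}

\subsection{A non-coherent equivalence}

Let $p$ be a weighted homogeneous polynomial with positive integer weights, whose degree $d$ is prime to $7$. Its Milnor fibre is homotopy equivalent to $F_p=\{p=1\}$, and its monodromy $m$ has order dividing $d$. So $m$ acts semisimply on $H_*(F_p,\overline{\F}_7)$. Let $P_\lambda(t)\in\Z[t]$ be the Poincar\'e polynomial of the $\lambda$-eigenspace. Note that $2$ and $4$ are mutually inverse cube roots of unity in $\F_7$.

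\begin{lem}\label{le:p}
There is a reduced polynomial $p$ of this kind with $P_2\neq P_4$.
\end{lem}

\begin{proof}
Let $G=\Z/7\rtimes\Z/3$ be the non-abelian group of order $21$. By a theorem of Serre \cite{Serre}, there is a smooth connected projective surface $Y$ with $\pi_1(Y)=G$. Let $\mathcal L$ be a line bundle of order $3$ associated with the cyclic triple cover of $Y$. Choose an ample bundle $\mathcal A$ such that $\mathcal A\otimes\mathcal L$ is very ample and $\mathcal A$ gives a projectively normal embedding $Y\subset\mathbb P^l$. Let $s$ be a section of $\mathcal A\otimes\mathcal L$ with smooth connected zero curve $C$.

The section $s^3$ of $\mathcal A^3$ is the restriction of a cubic form $q(x)$. This form is irreducible. Indeed, a linear factor would cut out a multiple of $C$ on $Y$, and by degree exactly $C$; this would give $\mathcal A\cong\mathcal A\otimes\mathcal L$.

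Let $\widehat Y\subset\C^{l+1}$ be the cone over $Y$, and let $a_1,\dots,a_k$ be non-zero forms defining it. Adapting a construction of Fern\'andez de Bobadilla \cite{FdB}, put
\[
p(x,w,v)=q(x)\Bigl(v^3+\sum_{i=1}^kw_ia_i(x)\Bigr).
\]
The two factors are irreducible and distinct, so $p$ is reduced. Give $x,v,w_i$ the weights $1$, $e$ and $3e-\deg a_i$, where $e$ is large and $d=3e+3$ is prime to $7$.

Let $U=\{p\neq0\}$. For $\lambda\in\{2,4\}$ let $\chi_\lambda$ be the pull-back under $p$ of the rank one $\overline{\F}_7$-local system on $\C^*$ with monodromy $\lambda$. By the Wang sequence, the Poincar\'e polynomials of $H_*(U,\chi_2)$ and $H_*(U,\chi_4)$ are $(1+t)P_2$ and $(1+t)P_4$, in some order. We show that they differ.

The subset $U_0=U\cap\{x\in\widehat Y\}$ is a closed complex submanifold of $U$, of codimension $c=l-2$. Projection to $x$ makes $U\setminus U_0$ a bundle with fibre $\C^k\times\C^*$. On this fibre $\chi_\lambda$ has monodromy $\lambda\neq1$, so $H_*(U\setminus U_0,\chi_\lambda)=0$. The Thom isomorphism gives
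\[
H_{2c+1}(U,\chi_\lambda)\cong H_1(U_0,\chi_\lambda).
\]

Next, $U_0=(\widehat Y\setminus\{q=0\})\times\C^k\times\C^*$ is a bundle over $Y\setminus C$. The fibre is connected, and the action on its homology is trivial. On $U_0$ we have $p=(sv)^3$, where $sv$ is a nowhere zero section of the pull-back of $\mathcal L$. So the triple cover $\sqrt[3]{p}$ of $U_0$ is pulled back from the triple cover of $Y$. Hence $\chi_2$ and $\chi_4$ are pulled back from the two non-trivial characters $G\to\F_7^*$, which we denote by the same symbols.

The maps $\pi_1(Y\setminus C)\to G$ and $\pi_1(C)\to G$ are onto, the latter by the Lefschetz theorem. So $H_0(Y\setminus C,\chi_\lambda)=H_0(C,\chi_\lambda)=0$. The Serre spectral sequence and the Gysin sequence of $C\subset Y$ now give
\[
H_1(U_0,\chi_\lambda)\cong H_1(Y\setminus C,\chi_\lambda)\cong H_1(Y,\chi_\lambda)\cong H_1(G,\chi_\lambda).
\]
The last group is the space of $\Z/3$-coinvariants of $H_1(\Z/7,\overline{\F}_7)\otimes\chi_\lambda$. The group $\Z/3$ acts on the first factor by a non-trivial character. So this space is non-zero for exactly one of the two values of $\lambda$.
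\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:counter}]
Take $p$ as in Lemma~\ref{le:p}, and let $\bar p$ be the polynomial with the conjugate coefficients. In two disjoint sets of variables put
\[
f(\xi,\zeta)=p(\xi)\,p(\zeta),\qquad f'(\xi,\zeta)=p(\xi)\,\bar p(\zeta),\qquad h(\xi,\zeta)=(\xi,\bar\zeta).
\]
Both polynomials are reduced and weighted homogeneous, and $h(X)=X'$. Up to homotopy equivalence,
\[
F=\{p(\xi)\,p(\zeta)=1\},\qquad F'=\{p(\xi)\,\overline{p(\zeta)}=1\}.
\]
The function $p(\xi)$ fibres both spaces over $\C^*$ with fibre $F_p\times F_p$. The monodromy is $m\times m^{-1}$ in the first case and $m\times m$ in the second. By the K\"unneth formula and the Wang sequence, their Poincar\'e polynomials in characteristic $7$ are
\[
(1+t)\sum_\lambda P_\lambda^2\qquad\text{and}\qquad(1+t)\sum_\lambda P_\lambda P_{\lambda^{-1}}.
\]
The difference is
\[
\frac{1+t}{2}\sum_\lambda\bigl(P_\lambda-P_{\lambda^{-1}}\bigr)^2.
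\]
The sum consists of squares of real polynomials, and the term with $\lambda=2$ is not zero. Hence the difference is not zero.
\end{proof}

\section{Final remark and open questions}\label{s:que}

For $n\geq3$, Theorem~\ref{th:high} settles the invariance of the open Milnor fibre under coherent equivalences, and Theorem~\ref{th:counter} shows that coherence cannot be omitted in general. For $n=2$, the invariance of $\partial F$ and of the stable diffeomorphism type of $F$ holds with no hypothesis. The following cases remain open.

\begin{question}
Do topologically equivalent surfaces in $\C^3$ have homeomorphic Milnor fibres for every fundamental group?
\end{question}

\noindent Non-abelian free groups occur as $\pi_1(F)$, already for cylinders over plane curves. According to the recent preprint \cite{OAI} they are not good, so (T5) cannot be expected to give the general case.

\begin{question}
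Can the homeomorphism in Corollary~\ref{co:surf} be replaced by a diffeomorphism, at least for finitely determined germs?
\end{question}

\begin{question}
For $n\geq3$, can coherently equivalent germs have non-diffeomorphic compact Milnor fibres?
\end{question}

\noindent By Theorem~\ref{th:high}, such fibres would differ by an $h$-cobordism with non-zero torsion.

\end{document}
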